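# Local search for maximum coverage: a short proof by halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaplick, De, Ravsky and Spoerhase proved that local search is a PTAS for Maximum Coverage whenever exchange graphs have strongly sublinear separators. We give a short proof that uses only the definition of a separator. An improving exchange can be cut into two halves, one of which still improves, and we repeat this until the exchange is small. The proof also reduces the required swap size to the square root of the previous bound. For planar exchange graphs it drops from $O(\varepsilon^{-4})$ to $O(\varepsilon^{-2})$, which is optimal.

## 1. The theorem

An instance of *Maximum Coverage* consists of a finite set $U$, a family $\mathcal F$ of subsets of $U$, and an integer $k$. A *solution* is a family of $k$ members of $\mathcal F$. For any family $B$, write $\operatorname{cov}(B)=|\bigcup B|$. The goal is to find a solution of maximum coverage, and OPT denotes this maximum.

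A *$b$-swap* replaces at most $b$ sets of a solution by equally many other sets. A solution is *$b$-locally optimal* if no $b$-swap increases its coverage.

Fix constants $c\ge2$, $\alpha\in[\frac12,1)$ and $\delta\in(0,1)$. Call a graph *separable* if every $n$-vertex subgraph has a vertex partition $V_1,V_2,Z$ with no edge between $V_1$ and $V_2$, and with
$$|V_1|,|V_2|\le\alpha n,\qquad |Z|\le cn^{1-\delta}.$$

An *exchange graph* for disjoint families $A$ and $O$ is a graph on $A\cup O$ with the following property. Every element covered by both $A$ and $O$ lies in $S\cap T$ for some edge $ST$ with $S\in A$ and $T\in O$. A class of instances is *separable* if any two disjoint solutions of any of its instances have a separable exchange graph.

As in [8], we consider classes closed under removing elements and sets, where $k$ may be lowered when sets are removed.

**Theorem 1.** *There is a constant $K=K(c,\alpha,\delta)$ with the following property. In any separable class closed under removing elements and sets, for every $b\ge1$, every $b$-locally optimal solution $A$ satisfies*
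$$\operatorname{cov}(A)\ge(1-Kb^{-\delta})\,\mathrm{OPT}.$$

Local search reaches such a solution after at most $|U|$ improvements, each found by trying $|\mathcal F|^{O(b)}$ swaps. Taking $b=\lceil(K/\varepsilon)^{1/\delta}\rceil$ therefore gives a PTAS.

This is the main theorem of [8] (Theorem 3 in the arXiv version, whose numbering we follow). Its statement writes the separator bound as $f\in o(n)$, under the standing assumption, made in Section 2 of that paper, that $f(n)=n^{1-\delta}$. In Section 3 we weaken this assumption and show that, for local search, it cannot be dropped.

### Previous work

Mustafa and Ray [14] and Chan and Har-Peled [7] introduced the analysis of geometric local search through exchange graphs and Frederickson's $r$-divisions [9]. For Maximum Coverage, the obstacle is that a piece of the division may add more sets than it removes.

Badanidiyuru, Kleinberg and Lee [3] proved that local search is a PTAS for halfplanes. Chaplick, De, Ravsky and Spoerhase [8] proved the general theorem. They applied it to halfspaces in $\mathbb R^3$, convex pseudodisks, terrain guarding and other problems. Bhore, Chan and Manurangsi [5] still cite it as the state of the art in 2026, and I know of no other proof.

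The proof in [8] has five stages:

1. Construct an $r$-division.
2. Regroup its pieces to have nearly equal sizes.
3. Regroup them again, by a vector-partitioning lemma, to balance the two solutions.
4. Account for the elements won and lost in each piece.
5. Truncate a profitable but infeasible swap greedily.

The resulting pieces, and hence the swaps, have size $\Theta(r^2)$ for an error of $O(r^{-\delta})$. (The arXiv text uses the letter $b$ for both $r$ and the swap size.) The swap size established there is thus $O(\varepsilon^{-2/\delta})$.

### What is new

The proof below replaces these five stages by one halving step and a geometric series. It invokes no outside theorem, and it gives swap size $O(\varepsilon^{-1/\delta})$.

The new part is the halving argument, Steps 2 and 3 below. Lemma 2 is classical in substance, and we prove it in full. Its ordering is nested dissection [12], as used to bound pathwidth [6]. Its sliding window is the two-colour case of necklace bisection [1, 10], which Bhatt and Leiserson [4] used in graph layout. The reduction to disjoint solutions is taken from [8], and repairing an exchange with separator vertices goes back to [14].

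## 2. The proof

Put $C=c/(1-\alpha^{1-\delta})$.

**Lemma 2.** *Let the $n$ vertices of a separable graph be partitioned into $P$ and $Q$. There are a vertex partition $H_1,H_2$ and a set $X$ of at most $2Cn^{1-\delta}$ vertices such that:*

- *each $H_i$ contains half of $P$ and half of $Q$, rounded up or down;*
- *$X$ meets every edge between $H_1$ and $H_2$.*

*Proof.* We first order the vertices so that, for each prefix, some $Cn^{1-\delta}$ or fewer vertices meet all edges leaving that prefix. Take a separation $V_1,V_2,Z$. List $V_1$ and then $V_2$, each ordered recursively, and then $Z$. A prefix splits at most one of $V_1,V_2$, and every edge leaving the prefix either meets $Z$ or lies inside the split part. By induction, $cn^{1-\delta}+C(\alpha n)^{1-\delta}=Cn^{1-\delta}$ vertices suffice.

Now slide a window of $\lfloor n/2\rfloor$ consecutive vertices along this order. The first and last windows are disjoint and together miss at most one vertex. So one of them has at most $\lfloor|P|/2\rfloor$ vertices of $P$, and one has at least that many. The count changes by at most one per step, so some window $H_1$ has exactly that many. It then has $\lfloor n/2\rfloor-\lfloor|P|/2\rfloor$ vertices of $Q$, which is within $\frac12$ of $|Q|/2$.

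Let $H_2$ be the complement of $H_1$. Since $H_1$ is the difference of two prefixes, we can take for $X$ the union of their two vertex sets. ∎

**Proof of Theorem 1.** Let $O$ be an optimal solution, and set
$$K=1+\frac{18C}{1-2^{-\delta}},\qquad \varepsilon=Kb^{-\delta}.$$
We may assume $\varepsilon<1$.

**Step 1: Normalize.** Remove the sets of $A\cap O$ and the elements they cover, and lower $k$ accordingly. This preserves local optimality and lowers both coverages by the same amount. It therefore suffices to prove $\operatorname{cov}(A)\ge(1-\varepsilon)\operatorname{cov}(O)$ when $A$ and $O$ are disjoint. We may also assume $k>b$, since otherwise a single $b$-swap turns $A$ into $O$.

Let $G$ be a separable exchange graph for $A$ and $O$, and discard all sets outside $A\cup O$. For each element covered by both $A$ and $O$, choose an edge $ST$ as in the definition, and erase the element from all sets other than $S$ and $T$. The sets keep their identities as vertices of $G$.

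This leaves $\operatorname{cov}(A)$ and $\operatorname{cov}(O)$ unchanged and increases the coverage of no family. So $A$ is still $b$-locally optimal, and now
$$\text{if }S\in A\text{ and }T\in O\text{ intersect, then }ST\text{ is an edge of }G.\tag{1}$$

Call a family $B\subseteq A\cup O$, of any size, *better* if $\operatorname{cov}(B)>\operatorname{cov}(A)$. Its *saving* is $s(B)=k-|B|$, which may be negative.

**Step 2: Halve.** *Let $m\ge1$ be an integer. If $B$ is better, $s(B)\ge0$ and $|A\setminus B|\le2m$, then there is a better family $B'$ with*
$$|A\setminus B'|\le m\qquad\text{and}\qquad s(B')\ge\tfrac12s(B)-9Cm^{1-\delta}.\tag{2}$$

Let $P=A\setminus B$ and $Q=B\setminus A$. Then $|P|-|Q|=s(B)\ge0$, so $|P\cup Q|\le4m$. Apply Lemma 2 to $G[P\cup Q]$, obtaining $H_1,H_2$ and $X$ with $|X|\le8Cm^{1-\delta}$. Define
$$B_i=(A\mathbin\triangle H_i)\cup X\qquad(i=1,2).$$
In words, $B_i$ carries out the part of the exchange that lies in $H_i$ and then adds $X$.

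Both families satisfy (2), because $|A\setminus B_i|\le|H_i\cap P|\le m$ and
$$s(B_i)\ge|H_i\cap P|-|H_i\cap Q|-|X|\ge\tfrac12s(B)-1-|X|.$$
To show that one of them is better, it suffices to prove
$$\operatorname{cov}(B_1)+\operatorname{cov}(B_2)\ge\operatorname{cov}(A)+\operatorname{cov}(B).\tag{3}$$

Since $B_1\cup B_2=A\cup B$, every element counted on the right is counted at least once on the left. Suppose that $u$ is counted twice on the right. If $u$ lies in a set of $A\cap B$, then that set belongs to both $B_1$ and $B_2$. Otherwise $u\in S\cap T$ for some $S\in P$ and $T\in Q$, and $ST$ is an edge by (1). There are two cases.

- If $S$ and $T$ lie in the same part $H_i$, then $T\in B_i$ and $S\in B_{3-i}$.
- If they lie in different parts, then one of them is in $X\subseteq B_1\cap B_2$.

In every case $u$ is counted twice on the left. This proves (3).

**Step 3: Iterate.** *For $j\ge0$, every better family $B$ with $|A\setminus B|\le2^jb$ satisfies*
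$$\frac{s(B)}{2^jb}<9C\sum_{i=0}^{j-1}(2^ib)^{-\delta}.\tag{4}$$

For $j=0$ this says that $s(B)<0$. If instead $s(B)\ge0$, then adding $s(B)$ sets of $A\setminus B$ to $B$ gives an improving $b$-swap, a contradiction.

To pass from $j$ to $j+1$, we may assume $s(B)\ge0$. Step 2 with $m=2^jb$ gives
$$\frac{s(B)}{2m}\le\frac{s(B')}{m}+9Cm^{-\delta},$$
and the induction hypothesis applies to $B'$. This proves (4).

Choose $j$ with $k\le2^jb<2k$. Then (4) applies to every better family. Summing the series and using $kb^{-\delta}\ge1$, we find that every better family has
$$s(B)<(K-1)kb^{-\delta}\le\varepsilon k-1.\tag{5}$$

**Step 4: Conclude.** Delete $\lfloor\varepsilon k\rfloor$ sets from $O$, chosen uniformly at random. Each element covered by $O$ stays covered with probability at least $1-\varepsilon$. Hence some $B\subseteq O$ has $s(B)=\lfloor\varepsilon k\rfloor$ and $\operatorname{cov}(B)\ge(1-\varepsilon)\operatorname{cov}(O)$. By (5), $B$ is not better. Therefore
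$$\operatorname{cov}(A)\ge\operatorname{cov}(B)\ge(1-\varepsilon)\operatorname{cov}(O).\qquad\blacksquare$$

## 3. How far the theorem extends

Nothing in this section is needed for Theorem 1.

### Weaker separators

The same proof gives a PTAS for any nondecreasing separator bound $f\ge2$ with $\int_1^\infty f(x)x^{-2}\,dx<\infty$. This includes bounds of order $n/\log^2n$.

In Lemma 2, replace $Cn^{1-\delta}$ by
$$g(n)=\sum_{i\ge0:\ \alpha^in\ge1}f(\alpha^in).$$
The loss in (2) becomes $1+2g(4m)$, and Steps 3 and 4 go through with
$$\varepsilon=\frac1b+2\sum_{i\ge0}\frac{1+2g(2^{i+2}b)}{2^ib}.$$
This tends to $0$ as $b\to\infty$, because $g(y)/y\le2\int_y^{2y}g(x)x^{-2}\,dx$ and
$$\int_1^\infty g(x)x^{-2}\,dx=\frac1{1-\alpha}\int_1^\infty f(x)x^{-2}\,dx<\infty.$$

### Two lower bounds

In *Maximum Vertex Cover*, the elements are the edges of a graph, and each vertex is the set of its incident edges. The subgraph induced by two disjoint solutions is an exchange graph for them, also after removing elements and sets.

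**Proposition 3.**

*(a) For every $b$, Maximum Vertex Cover on some planar graph has a $b$-locally optimal solution of value at most $(1-\Omega(b^{-1/2}))\,\mathrm{OPT}$.*

*(b) There is a subgraph-closed class with separators of size $o(n)$ in which, for every $b$, some instance has a $b$-locally optimal solution of value $\frac45\mathrm{OPT}$.*

Part (a) is the analogue of the lower bounds of Jartoux and Mustafa [11] and uses their idea of locally expanding graphs. Part (b) is in the spirit of Moshkovitz and Shapira's limits on decomposing graphs with $o(n)$ separators [13]. Both parts concern local search only, not arbitrary algorithms.

*Proof.* Suppose a bipartite graph has sides $A$ and $R$ and has $e$ edges. Suppose also that $t=|A|-|R|>0$ and
$$|N(P)|\ge|P|\quad\text{for all }P\subseteq A\text{ with }|P|\le b.\tag{6}$$
Add $t$ isolated edges and set $k=|A|$. Then $\operatorname{cov}(A)=e$ and $\mathrm{OPT}=e+t$.

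Consider a $b$-swap that removes $P$ from $A$, and let $Q$ be the set of added vertices that lie in $R$. The swap gains at most $|P|-|Q|$ isolated edges. It loses at least $|N(P)\setminus Q|\ge|P|-|Q|$ edges. So $A$ is $b$-locally optimal, with ratio $e/(e+t)$.

(a) Let $m=\lfloor\sqrt b\rfloor+1$ and
$$A=\{1,3,\dots,2m-1\}\times\{2,4,\dots,4m\},$$
$$R=\{2,4,\dots,2m-2\}\times\{1,3,\dots,4m+1\}.$$
Join points that differ by $(\pm1,\pm1)$. This graph is part of a rotated square grid, so it is planar. It has $e\le8m^2$ and $t=m+1$, so $e/(e+t)\le1-1/(8m+1)$.

To check (6), suppose $P$ contains exactly $r$ full rows of $A$. Since $|P|<m^2$, we have $r\le m-1$. Let $P'$ consist of the points of $P+(\pm1,0)$ whose first coordinate lies in $[2,2m-2]$. In passing from $P$ to $P'$, each full row shrinks by one and no other row shrinks. Hence $|P'|\ge|P|-r$.

In passing from $P'$ to $N(P)=P'+(0,\pm1)$, each nonempty column grows by at least one. If $r>0$, all $m-1$ columns of $P'$ are nonempty. Thus $|N(P)|\ge|P|$ whether or not $r=0$.

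(b) Arzhantseva, Guentner and Špakula [2, Theorem 1.2 and Section 4] construct finite 4-regular graphs whose girths tend to infinity and which embed coarsely and uniformly in Hilbert space. After scaling, and since degrees are bounded, the embeddings $\varphi$ satisfy the following, for one function $M$ common to all the graphs:

> (∗) The images of adjacent vertices are at distance at most 1, and every ball of radius $\rho$ contains the images of at most $M(\rho)$ vertices.

Take such a graph of girth greater than $\max(b,2)$, with vertex set $R$. Subdivide every edge once, and let $A$ be the set of new vertices. Any $b$ or fewer original edges form a forest, so (6) holds. Here $e=4|R|$ and $t=|R|$, so the ratio is $4/5$.

Map each new vertex to the image of one of its neighbours. Map the added isolated edges to successive integer points of a line, with both ends of an edge at the same point. Then (∗) still holds, with a larger $M$ independent of $b$.

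It remains to find a small separator in any $n$-vertex subgraph. Let $\xi$ be a standard Gaussian vector in the span of the images, and put $\ell(v)=\langle\xi,\varphi(v)\rangle$. Fix $\tau,\rho>0$. Let $Z_1$ consist of the vertices whose value is within $\tau$ of a median of $\ell$. Let $Z_2$ contain one end of each edge $uv$ with $|\ell(u)-\ell(v)|>\tau$. Removing $Z_1\cup Z_2$ separates the vertices below the median from those above it, and each side has at most $n/2$ vertices.

There are at most $2n$ edges, so Chebyshev's inequality gives $\mathbb E|Z_2|\le2n/\tau^2$. If the images of $u$ and $v$ are more than $\rho$ apart, then $|\ell(u)-\ell(v)|\le2\tau$ with probability at most $2\tau/\rho$. Counting ordered pairs gives $\mathbb E[|Z_1|^2]\le nM(\rho)+2\tau n^2/\rho$. Hence
$$\frac{\mathbb E|Z_1\cup Z_2|}{n}\le\frac2{\tau^2}+\sqrt{\frac{M(\rho)}n+\frac{2\tau}\rho}.$$
Taking first $\tau$, then $\rho$, then $n$ large makes this arbitrarily small, uniformly in $b$. So the subgraphs of all these graphs form a class with separators of size $o(n)$. ∎
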